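\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Touzet's conjecture in rank one\\ for manifolds of Calabi--Yau type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Touzet's conjecture predicts that every regular foliation on a rationally
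connected manifold is a fibration. Druel proved it for weak Fano manifolds.
We prove it for foliations by curves, in every dimension, when the manifold
underlies a klt Calabi--Yau pair or has a K\"ahler metric of nonnegative
Ricci curvature. More generally, on any compact K\"ahler manifold of either
kind, a regular foliation by curves is a $\PP^1$-bundle or has a foliated
affine structure. In the second case all Chern numbers of the manifold
vanish. The proof combines (i) Brunella's theorems on the uniformization of
leaves, (ii) an $L^2$ estimate that corrects the connection of the leafwise
Poincar\'e metric to a holomorphic one, and (iii) Bott's vanishing theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold and let $\cF$ be a \defn{regular foliation} on
$X$, that is, an involutive holomorphic subbundle $T_\cF\subset T_X$. The
fibres of a submersion give the simplest examples. On a projective manifold
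the leaves can also be transcendental, as they are for most linear foliations
on an abelian variety. Touzet proposed that this cannot happen when $X$ has
enough rational curves.

\begin{conjecture}[Touzet, see \cite{Druel}]\label{conj}
A regular foliation on a rationally connected projective manifold has
algebraic leaves, and is induced by a smooth morphism.
\end{conjecture}

The closest earlier results are the following; see also \cite{FMST} for a
recent discussion and for the situation in positive characteristic.
\begin{enumerate}
\item For surfaces, the conjecture follows from Brunella's classification of
regular foliations \cite{Bru97}.
\item Lo Bianco and Pereira \cite{LP} proved it for rational homogeneous
spaces, and Druel \cite{Druel} proved it whenever $-K_X$ is nef and big.
\item Figueredo \cite{Fig} proved it for codimension-one foliations on
threefolds with $-K_X$ nef.
\end{enumerate}

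We treat foliations of rank one in arbitrary dimension, under a hypothesis
that requires $-K_X$ to be neither big nor nef. Recall that a projective
manifold $X$ is of \defn{Calabi--Yau type} if there is an effective
$\mathbb{Q}$-divisor $\Delta$ such that $(X,\Delta)$ is klt and
$K_X+\Delta\equiv 0$.

\begin{theorem}\label{thm:main}
Let $X$ be a rationally connected projective manifold. Suppose that $X$ is of
Calabi--Yau type, or that it has a K\"ahler metric of nonnegative Ricci
curvature. Then the leaves of any regular foliation by curves on $X$ are the
fibres of a $\PP^1$-bundle $X\to Y$.
\end{theorem}

Here a $\PP^1$-bundle is a proper submersion whose fibres are isomorphic to
$\PP^1$. The theorem applies, for instance, to every rationally connected
manifold with semiample anticanonical bundle. It is a special case of
Conjecture~\ref{conj}: we do not settle the conjecture for foliations of
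higher rank, or for arbitrary rationally connected manifolds.

Both hypotheses of Theorem~\ref{thm:main} imply that $-K_X$ has a
semipositively curved singular metric with trivial multiplier ideal. We then
say that $-K_X$ is \defn{integrably semipositive}
(Definition~\ref{def:isp}). This condition alone does not force the leaves to
be algebraic (Example~\ref{ex:turbulent}). It does force them to carry a
geometric structure.

\begin{theorem}\label{thm:affine}
Let $X$ be a compact connected K\"ahler manifold such that $-K_X$ is
integrably semipositive, and let $\cF$ be a regular foliation by curves on
$X$. Then exactly one of the following holds.
\begin{enumerate}
\item The leaves of $\cF$ are the fibres of a $\PP^1$-bundle.
\item The foliation $\cF$ has a foliated affine structure. In this case every
Chern number of $X$ is zero, and every compact leaf is an elliptic curve.
\end{enumerate}
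\end{theorem}

\begin{corollary}\label{cor:chi}
Let $X$ be as in Theorem~\ref{thm:affine}. If $\chi(X,\cO_X)\neq0$, or if the
topological Euler characteristic of $X$ is nonzero, then every regular
foliation by curves on $X$ is given by a $\PP^1$-bundle.
\end{corollary}

Foliated affine structures and the constraints that they put on
characteristic classes were studied by Deroin and Guillot \cite{DG}. When
$K_X$ is trivial, such a structure comes directly from Bott's connection on
the normal bundle. The new point in Theorem~\ref{thm:affine} is its existence
under a semipositivity hypothesis.

We now outline the proof. Write $K_\cF=T_\cF^\vee$. The obstruction to a
foliated affine structure is the image of $c_1(K_\cF)$ under the map
\[
H^1(X,\Omega^1_X)\longrightarrow H^1(X,K_\cF).
\]
On a projective manifold the target is never zero (Remark~\ref{rem:nonzero}),
so we must show that this particular class vanishes. The main case is that of
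hyperbolic leaves. Let $e^{\psi}|dz|^2$ be their Poincar\'e metric, where $z$
is a local coordinate along the leaves. The obstruction is represented by
$f=\dbar(\partial_z\psi)\otimes dz$. Brunella proved that $\psi$ is
plurisubharmonic. If $\varphi$ is a local weight of the given metric on
$-K_X$, we can therefore try to solve $\dbar u=f$ with the weight
$\psi+\varphi$. The Cauchy--Schwarz inequality and the curvature equation of
the Poincar\'e metric give
\[
|f|^2_{i\partial\dbar\psi}\,e^{-\psi-\varphi}
\;\le\;(\partial_z\partial_{\bar z}\psi)\,e^{-\psi-\varphi}
\;=\;e^{-\varphi}.
\]
The singularities of $\psi$, over which we have no control, have cancelled.
What remains is integrable by hypothesis, so the equation can be solved.

\section{Foliations by curves}

This section collects the facts we need about partial connections and about
the uniformization of leaves. From now on, $X$ is a compact connected
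K\"ahler manifold of dimension $n$, and $\cF$ is a regular foliation by curves
on $X$, with normal bundle $N_\cF=T_X/T_\cF$.

\subsection{Foliated affine structures}

Cover $X$ by \defn{flow boxes} $U_\alpha\cong\DD\times\DD^{n-1}$. These are
charts with coordinates $(z_\alpha,w_\alpha)$ in which $T_\cF$ is generated
by $\partial_{z_\alpha}$. On an overlap we have
\[
\partial_{z_\alpha}=g_{\alpha\beta}\,\partial_{z_\beta},
\qquad g_{\alpha\beta}=\frac{\partial z_\beta}{\partial z_\alpha}.
\]
We write $dz_\alpha$ for the frame of $K_\cF$ dual to $\partial_{z_\alpha}$.
A section of $K_\cF$ is thus a collection $u_\alpha\,dz_\alpha$ with
$u_\alpha=g_{\alpha\beta}u_\beta$.

A \defn{partial connection} on a holomorphic vector bundle $E$ is a
$\CC$-linear map of sheaves of holomorphic sections
$\nabla\colon E\to K_\cF\otimes E$ such that
\[
\nabla_v(hs)=v(h)s+h\nabla_v s
\]
for local sections $v$ of $T_\cF$, $h$ of $\cO_X$ and $s$ of $E$. The normal
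bundle always has one, the \defn{Bott connection}, given by
$\nabla_v(s\bmod T_\cF)=[v,s]\bmod T_\cF$.

\begin{definition}
A \defn{foliated affine structure} on $\cF$ is a partial connection on
$T_\cF$.
\end{definition}

Writing
$\nabla_{\partial_{z_\alpha}}\partial_{z_\alpha}=a_\alpha\partial_{z_\alpha}$,
we see that such a structure is the same as a collection of holomorphic
functions $a_\alpha$ on $U_\alpha$ satisfying
\begin{equation}\label{eq:affine}
a_\alpha=g_{\alpha\beta}\,a_\beta
+\frac{\partial_{z_\alpha}g_{\alpha\beta}}{g_{\alpha\beta}}.
\end{equation}

\subsection{Chern numbers}

The next lemma is the rank-one case of Bott's vanishing theorem \cite{BB}.
We recall its short proof.

\begin{lemma}\label{lem:bott}
If $E$ has a partial connection, then every monomial of total degree $n$ in
the Chern classes of $E$ vanishes in $H^{2n}(X,\CC)$.
\end{lemma}

\begin{proof}
On a small flow box, the partial connection extends to a holomorphic
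connection. A partition of unity then gives a smooth connection on $E$ whose
$(0,1)$-part is $\dbar$ and which agrees with $\nabla$ along $T_\cF$. Its
matrix $\theta$ in a holomorphic frame has type $(1,0)$, and
$\theta(\partial_z)$ is holomorphic. Hence its curvature has no $(0,2)$-part,
and the $(1,1)$-part $\dbar\theta$ satisfies
\[
\iota_{\partial_z}\dbar\theta=-\dbar\bigl(\theta(\partial_z)\bigr)=0.
\]
A Chern--Weil form of top degree has type $(n,n)$, so it is a polynomial in
the entries of $\dbar\theta$ alone. It is therefore killed by
$\iota_{\partial_z}$. An $(n,n)$-form with this property is zero.
\end{proof}

\begin{corollary}[compare \cite{DG}]\label{cor:chern}
If $\cF$ has a foliated affine structure, then all Chern numbers of $X$
vanish, and every compact leaf has genus one.
\end{corollary}

\begin{proof}
The bundle $T_\cF\oplus N_\cF$ has a partial connection, and it has the same
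Chern classes as $T_X$. The first claim therefore follows from
Lemma~\ref{lem:bott}. The tangent bundle of a compact leaf inherits a
holomorphic connection, so it has degree zero.
\end{proof}

\begin{remark}\label{rem:nonzero}
Partial connections on a line bundle exist locally, and any two differ by a
section of $K_\cF$. If $H^1(X,K_\cF)$ were zero, every line bundle would
therefore have one. By Lemma~\ref{lem:bott}, an ample line bundle does not.
Thus $H^1(X,K_\cF)\neq0$ whenever $X$ is projective.
\end{remark}

\subsection{Uniformization of the leaves}

A leaf is \defn{rational}, \defn{parabolic} or \defn{hyperbolic} according to
whether its universal cover is $\PP^1$, $\CC$ or $\DD$. The first case is
well known; see for instance \cite{Horing}.

\begin{lemma}\label{lem:rational}
If $\cF$ has a rational leaf, then its leaves are the fibres of a
$\PP^1$-bundle.
\end{lemma}

\begin{proof}
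A rational leaf is compact and simply connected. By Reeb's local stability
theorem, it has arbitrarily small saturated neighbourhoods on which $\cF$ is
given by a $\PP^1$-bundle over a polydisc. So the union of the rational leaves
is open. Let $V$ be one of its connected components.

The leaves in $V$ are homologous, so they all have the same area with respect
to a K\"ahler form. By Gromov compactness, every point $x\in\overline V$ lies
in the image of a nonconstant holomorphic map $\PP^1\to X$ tangent to $\cF$.
The leaf through $x$ is then dominated by $\PP^1$, so it is rational and
$x\in V$. Hence $V=X$. The neighbourhoods given by Reeb's theorem now make the
leaf space a compact complex manifold, over which $X$ is a $\PP^1$-bundle.
\end{proof}

Give each hyperbolic leaf the metric induced by
$2(1-|\tau|^2)^{-2}|d\tau|^2$ on $\DD$, and give each parabolic leaf the zero
pseudometric. On a flow box, write this \defn{leafwise Poincar\'e metric} as
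\[
e^{\psi_\alpha}|dz_\alpha|^2,
\qquad \psi_\alpha\colon U_\alpha\to[-\infty,\infty).
\]
On overlaps we have
\begin{equation}\label{eq:psi}
\psi_\alpha=\psi_\beta+\log|g_{\alpha\beta}|^2 .
\end{equation}
On each plaque $\DD\times\{w\}$ of a hyperbolic leaf, $\psi_\alpha$ is smooth,
and our normalization gives
\begin{equation}\label{eq:liouville}
\partial_{z_\alpha}\partial_{\bar z_\alpha}\psi_\alpha=e^{\psi_\alpha}.
\end{equation}

We use two theorems of Brunella, which we state only for regular foliations.
Both are also proved in his lecture notes \cite{Bru10}.

\begin{theorem}[Brunella]\label{thm:brunella}
Let $\cF$ be a regular foliation by curves on a compact connected K\"ahler
manifold $X$.
\begin{enumerate}
\item\label{it:hyp} {\rm\cite{Bru03}} If some leaf is hyperbolic, then each
$\psi_\alpha$ is plurisubharmonic on $U_\alpha$ and is not identically
$-\infty$.
\item\label{it:par} {\rm\cite{Bru07}} If every leaf is parabolic, then the
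pointed universal covers of the leaves form a holomorphic line bundle over
$X$, isomorphic to $T_\cF$. That is, there is a holomorphic map
$\exp\colon T_\cF\to X$ whose restriction to the fibre over $x$ is the
universal covering of the leaf through $x$, sends $0$ to $x$, and has
derivative the identity at $0$.
\end{enumerate}
\end{theorem}

The second statement settles the parabolic case with no hypothesis on $K_X$.

\begin{corollary}\label{cor:parabolic}
If every leaf is parabolic, then $\cF$ has a foliated affine structure.
\end{corollary}

\begin{proof}
For $x\in U_\alpha$, choose $0\ne v\in T_{\cF,x}$ and put
$y_\alpha(t)=z_\alpha(\exp(tv))$ for small $t\in\CC$. The number
\[
a_\alpha(x)=-\,y_\alpha''(0)/y_\alpha'(0)^2
\]
does not depend on $v$, and it depends holomorphically on $x$. The curve
$\exp(tv)$ stays in a plaque, so at $t=0$ the chain rule gives
\[
y_\beta'=g_{\alpha\beta}\,y_\alpha',\qquad
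y_\beta''=g_{\alpha\beta}\,y_\alpha''
+(\partial_{z_\alpha}g_{\alpha\beta})(y_\alpha')^2 .
\]
These identities imply \eqref{eq:affine}.
\end{proof}

\section{Affine structures on hyperbolic foliations}

In this section we construct a foliated affine structure when $\cF$ has a
hyperbolic leaf. This is the only step that uses the positivity of $-K_X$.

\subsection{Singular metrics and \texorpdfstring{$L^2$}{L2} estimates}

A singular Hermitian metric on a line bundle is given in a local holomorphic
frame $e$ by $|e|^2=e^{-\chi}$, where the \defn{weight} $\chi$ is locally
integrable. The metric is \defn{semipositive} if its weights are
plurisubharmonic. We write $d\lambda$ for Lebesgue measure in local
coordinates $\zeta=(\zeta_1,\dots,\zeta_n)$. If $\varphi$ is the weight of a
metric on $-K_X$ in the frame
$\partial_{\zeta_1}\wedge\dots\wedge\partial_{\zeta_n}$, then the local
expressions $e^{-\varphi}d\lambda$ define a measure on $X$.

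\begin{definition}\label{def:isp}
The bundle $-K_X$ is \defn{integrably semipositive} if it has a semipositive
singular metric such that $\int_X e^{-\varphi}d\lambda<\infty$.
\end{definition}

\begin{lemma}\label{lem:isp}
Suppose that $X$ is a projective manifold of Calabi--Yau type, or that $X$ has
a K\"ahler metric of nonnegative Ricci curvature. Then $-K_X$ is integrably
semipositive.
\end{lemma}

\begin{proof}
In the second case, the volume form defines a smooth semipositive metric on
$-K_X$. In the first case, write $\Delta=\sum d_iD_i$ and let $s_i$ be a local
equation of $D_i$. Since $-K_X\equiv\Delta$, the $\partial\dbar$-lemma gives a
metric on $-K_X$ whose weights are $\sum d_i\log|s_i|^2$ plus pluriharmonic
functions. These weights are plurisubharmonic because $d_i\ge0$. Local
integrability of $\prod|s_i|^{-2d_i}$ is equivalent to the klt condition.
\end{proof}

The complex Hessian of a plurisubharmonic function $\chi$ is a positive
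semidefinite matrix of Radon measures. Its absolutely continuous and singular
parts with respect to $d\lambda$ are again positive semidefinite. We denote
the density of the absolutely continuous part by $(\chi_{j\bar k})$. For a
local $(0,1)$-form $f=\sum f_j\,d\bar\zeta_j$, we define $|f|^2_\chi$ almost
everywhere as the least $c\ge 0$ such that
\[
\Bigl|\sum_j f_j\bar\xi_j\Bigr|^2\le c\sum_{j,k}\chi_{j\bar k}\,\xi_j\bar\xi_k
\qquad\text{for all }\xi\in\CC^n,
\]
and we put $|f|^2_\chi=\infty$ if there is no such $c$.

Now let $M$ be a line bundle with a semipositive metric. We identify sections
of $K_X\otimes M$, and forms with values in it, with their coefficients in the
frame $d\zeta_1\wedge\dots\wedge d\zeta_n\otimes e$. The measures
$|u|^2e^{-\chi}d\lambda$ and $|f|^2_\chi e^{-\chi}d\lambda$ do not depend on
the coordinates or on the frame. We need Demailly's version of H\"ormander's
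theorem for singular weights.

\begin{theorem}[{\cite[Th\'eor\`eme 5.1]{Dem}}]\label{thm:L2}
Let $M$ be a line bundle on a compact K\"ahler manifold $X$, equipped with a
semipositive singular metric with weights $\chi$. Let $f$ be a $\dbar$-closed
$(0,1)$-form with values in $K_X\otimes M$ and with $L^2_{\mathrm{loc}}$
coefficients. Suppose that
\[
\int_X|f|^2_\chi\,e^{-\chi}d\lambda<\infty.
\]
Then there is a section $u$ of $K_X\otimes M$ with $\dbar u=f$ and
$\int_X|u|^2e^{-\chi}d\lambda<\infty$.
\end{theorem}

\subsection{The Hessian of the Poincar\'e metric}

Suppose that $\cF$ has a hyperbolic leaf. Fix a flow box and drop the index
$\alpha$. We use the coordinates $\zeta=(z,w)$, so that $\zeta_1=z$. The
function $\psi$ need not be smooth in $w$, so its derivatives are taken in the
sense of distributions.

\begin{lemma}\label{lem:hessian}
The current $\dbar(\partial_z\psi)$ is the form
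$\sum_j\psi_{1\bar j}\,d\bar\zeta_j$, and its coefficients lie in
$L^2_{\mathrm{loc}}$. Moreover, for every plurisubharmonic function
$\varphi\not\equiv-\infty$ on the flow box,
\[
\bigl|\dbar(\partial_z\psi)\bigr|^2_{\psi+\varphi}\le e^{\psi}
\qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:brunella}(\ref{it:hyp}), the function $\psi$ is locally
integrable and locally bounded above. It equals $-\infty$ on every plaque of a
parabolic leaf, and there are no rational leaves by Lemma~\ref{lem:rational}.
Hence $\DD\times\{w\}$ lies in a hyperbolic leaf for almost every $w$.
Integrating \eqref{eq:liouville} against a test function, first in $z$ and
then in $w$, we obtain the identity of distributions
\[
\partial_z\partial_{\bar z}\psi=e^{\psi}
\]
on the whole flow box. Thus $\psi_{1\bar1}=e^\psi$, and the singular part $S$
of the Hessian of $\psi$ satisfies $S_{1\bar1}=0$.

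For each relatively compact Borel set $B$, the matrix $S(B)$ is positive
semidefinite and its first diagonal entry is zero. Its first row is therefore
zero. So all the measures $\partial_z\partial_{\bar\zeta_j}\psi$ are
absolutely continuous, which proves the formula for $\dbar(\partial_z\psi)$.

The Cauchy--Schwarz inequality for the semidefinite form $(\psi_{j\bar k})$
gives, almost everywhere and for all $\xi\in\CC^n$,
\begin{equation}\label{eq:CS}
\Bigl|\sum_j\psi_{1\bar j}\,\bar\xi_j\Bigr|^2
\le e^{\psi}\sum_{j,k}\psi_{j\bar k}\,\xi_j\bar\xi_k .
\end{equation}
In particular $|\psi_{1\bar j}|^2\le e^\psi\psi_{j\bar j}$. The right-hand
side is a locally bounded function times a locally integrable one, so
$\psi_{1\bar j}\in L^2_{\mathrm{loc}}$. Finally, $(\varphi_{j\bar k})$ is
positive semidefinite, so \eqref{eq:CS} remains true when $\psi_{j\bar k}$ is
replaced by $\psi_{j\bar k}+\varphi_{j\bar k}$ on the right. This is the last
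assertion.
\end{proof}

A similar use of the Cauchy--Schwarz inequality, for the derivative of a
smooth weight with respect to a parameter, appears in Berndtsson's work on
direct images \cite{Ber}. Here equation \eqref{eq:liouville} makes the
resulting bound exactly $e^\psi$.

\subsection{Correcting the Poincar\'e connection}

\begin{proposition}\label{prop:hyperbolic}
If $-K_X$ is integrably semipositive and $\cF$ has a hyperbolic leaf, then
$\cF$ has a foliated affine structure.
\end{proposition}

\begin{proof}
Consider the distributions $b_\alpha=\partial_{z_\alpha}\psi_\alpha$. Applying
$\partial_{z_\alpha}=g_{\alpha\beta}\partial_{z_\beta}$ to \eqref{eq:psi}
gives
\begin{equation}\label{eq:b}
b_\alpha=g_{\alpha\beta}\,b_\beta
+\frac{\partial_{z_\alpha}g_{\alpha\beta}}{g_{\alpha\beta}}.
\end{equation}
The last term is holomorphic, so
$\dbar b_\alpha=g_{\alpha\beta}\,\dbar b_\beta$. Hence the local expressions
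\[
f=\dbar b_\alpha\otimes dz_\alpha
\]
define a global $(0,1)$-current with values in $K_\cF$. It is $\dbar$-closed
because it is locally $\dbar$-exact. It has $L^2_{\mathrm{loc}}$ coefficients
by Lemma~\ref{lem:hessian}.

Put $M=K_\cF\otimes K_X^{-1}$, so that $K_\cF=K_X\otimes M$. By
\eqref{eq:psi}, the formula $|dz_\alpha|^2=e^{-\psi_\alpha}$ defines a
singular metric on $K_\cF$. It is semipositive by
Theorem~\ref{thm:brunella}(\ref{it:hyp}). Let $\varphi_\alpha$ be the weights,
in the coordinates $(z_\alpha,w_\alpha)$, of a metric on $-K_X$ as in
Definition~\ref{def:isp}. The product metric on $M$ is semipositive, with
weights $\chi_\alpha=\psi_\alpha+\varphi_\alpha$. By Lemma~\ref{lem:hessian},
\[
\int_X|f|^2_\chi\,e^{-\chi}d\lambda
\;\le\;\int_X e^{\psi}e^{-\psi-\varphi}d\lambda
\;=\;\int_Xe^{-\varphi}d\lambda\;<\;\infty .
\]

Theorem~\ref{thm:L2} now provides a section $u=u_\alpha\,dz_\alpha$ of $K_\cF$
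with $\dbar u=f$. Its coefficients lie in $L^2_{\mathrm{loc}}$, because
$\chi_\alpha$ is locally bounded above. Set
\[
a_\alpha=b_\alpha-u_\alpha .
\]
Then $\dbar a_\alpha=0$ as a distribution, so $a_\alpha$ is a holomorphic
function. Since $u_\alpha=g_{\alpha\beta}u_\beta$, equation \eqref{eq:b} shows
that the $a_\alpha$ satisfy \eqref{eq:affine}.
\end{proof}

\section{Foliations on rationally connected manifolds}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
If some leaf is rational, then the first alternative holds by
Lemma~\ref{lem:rational}. Otherwise, either every leaf is parabolic or some
leaf is hyperbolic. Then $\cF$ has a foliated affine structure, by
Corollary~\ref{cor:parabolic} in the first case and by
Proposition~\ref{prop:hyperbolic} in the second. Corollary~\ref{cor:chern}
gives the statements about Chern numbers and compact leaves. It also shows
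that the two alternatives exclude each other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chi}]
By the Hirzebruch--Riemann--Roch and Gauss--Bonnet theorems, both Euler
characteristics are linear combinations of Chern numbers. If either is
nonzero, the second alternative of Theorem~\ref{thm:affine} cannot hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bundle $-K_X$ is integrably semipositive by Lemma~\ref{lem:isp}. Since $X$
is rationally connected, $H^0(X,\Omega^p_X)=0$ for all $p>0$
\cite[Corollary IV.3.8]{Kollar}. Hodge symmetry gives $\chi(X,\cO_X)=1$, and
Corollary~\ref{cor:chi} applies.
\end{proof}

\subsection{The role of the hypotheses}

The first example shows that the second alternative of
Theorem~\ref{thm:affine} includes foliations with transcendental leaves. It is
a variant of Ghys's turbulent foliations \cite{Ghys}; see also \cite{LP}.

\begin{example}\label{ex:turbulent}
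Let $d\ge2$, and let $v\in H^0(\PP^2,T_{\PP^2}(d-1))$ have isolated zeros and
no invariant algebraic curve. Such sections exist by \cite{Jou}. Choose
$h\in H^0(\PP^2,\cO(d-1))$ that does not vanish at any zero of $v$. Let $E$ be
an elliptic curve with a nonzero vector field $\partial_t$. The twisted vector
field $v+h\,\partial_t$ has no zeros, so it defines a regular foliation on
$\PP^2\times E$. This manifold has a K\"ahler metric of nonnegative Ricci
curvature. The only compact leaves are the copies of $E$ over the zeros
of~$v$.
\end{example}

The second example shows that Theorem~\ref{thm:affine} fails if the
integrability of $e^{-\varphi}$ is dropped.

\begin{example}
Let $C$ be a curve of genus $g\ge2$, let $\kappa$ be a square root of $K_C$,
and let
\[
0\to\kappa\to V\to\kappa^{-1}\to0
\]
be the nonsplit extension. The bundle $V$ is indecomposable of degree zero, so
it has a flat holomorphic connection by Weil's theorem \cite{Atiyah}. This
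connection defines a regular foliation on the ruled surface $X$ of lines in
$V$. Its leaves cover $C$, so none of them is rational.

The section $\sigma\subset X$ given by $\kappa$ has normal bundle $K_C^{-1}$.
The line bundle $K_X(2\sigma)$ is trivial on the fibres of the ruling and on
$\sigma$, so $-K_X\sim2\sigma$. Hence $-K_X$ has a semipositive singular
metric. However, $\chi(X,\cO_X)=1-g\neq0$, so neither alternative of
Theorem~\ref{thm:affine} holds.
\end{example}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{Complex analytic connections in fibre
bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957).

\bibitem{BB} P.~Baum and R.~Bott, \emph{Singularities of holomorphic
foliations}, J. Differential Geom. \textbf{7} (1972).

\bibitem{Ber} B.~Berndtsson, \emph{Curvature of vector bundles associated to
holomorphic fibrations}, Ann. of Math. (2) \textbf{169} (2009).

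\bibitem{Bru97} M.~Brunella, \emph{Feuilletages holomorphes sur les surfaces
complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997).

\bibitem{Bru03} M.~Brunella, \emph{Plurisubharmonic variation of the leafwise
Poincar\'e metric}, Internat. J. Math. \textbf{14} (2003).

\bibitem{Bru07} M.~Brunella, \emph{On entire curves tangent to a foliation},
J. Math. Kyoto Univ. \textbf{47} (2007).

\bibitem{Bru10} M.~Brunella, \emph{Uniformisation of foliations by curves},
in: Holomorphic dynamical systems, Lecture Notes in Math. \textbf{1998},
Springer, 2010.

\bibitem{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur
$\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une
vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{15} (1982).

\bibitem{DG} B.~Deroin and A.~Guillot, \emph{Foliated affine and projective
structures}, Compos. Math. \textbf{159} (2023).

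\bibitem{Druel} S.~Druel, \emph{Regular foliations on weak Fano manifolds},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017).

\bibitem{FMST} T.~Fassarella, W.~Mendson, J.~P. dos Santos and F.~Touzet,
\emph{Foliations with small singular set in arbitrary characteristic},
arXiv:2607.18571.

\bibitem{Fig} J.~P. Figueredo, \emph{Codimension one regular foliations on
rationally connected threefolds}, Bull. Braz. Math. Soc. (N.S.) \textbf{53}
(2022).

\bibitem{Ghys} \'E.~Ghys, \emph{Feuilletages holomorphes de codimension un sur
les espaces homog\`enes complexes}, Ann. Fac. Sci. Toulouse Math. (6)
\textbf{5} (1996).

\bibitem{Horing} A.~H\"oring, \emph{Uniruled varieties with split tangent
bundle}, Math. Z. \textbf{256} (2007).

\bibitem{Jou} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques},
Lecture Notes in Math. \textbf{708}, Springer, 1979.

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
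Springer, 1996.

\bibitem{LP} F.~Lo Bianco and J.~V. Pereira, \emph{Smooth foliations on
homogeneous compact K\"ahler manifolds}, Ann. Fac. Sci. Toulouse Math. (6)
\textbf{25} (2016).

\end{thebibliography}

\end{document}
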